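# Optimal frames for random erasures beyond the MANOVA limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the design of frames of $n$ vectors in dimension $d$ whose coefficients are corrupted by noise and erased independently at random. The capacity and the mean square error are of order $n$, and many different frames share the same leading term. We obtain bounds for the constant term, valid among all frames for the capacity and among all tight frames for the mean square error, and we show that they are sharp at redundancy two. In the complex case, the quadratic residue equiangular tight frames are optimal up to an additive $o(1)$ for every noise level and every erasure probability, and we describe the geometry of all frames with this optimal capacity. In the real case there is a transition. Equiangular tight frames are optimal up to an explicit threshold, and beyond it they are beaten by a union of two nearly unbiased orthonormal bases, which is then optimal. The proofs rest on a second order expansion for a random determinant.

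## 1 Introduction

Finite frames are used to encode signals sent through channels that add noise and lose coefficients. The quality of a frame $\mathcal F$ is usually measured by a convex potential $P_f(\mathcal F)=\operatorname{tr}f(S_{\mathcal F})$ of its frame operator, such as the frame potential of [BF] or the mean square error. Massey, Ruiz and Stojanoff [MRS1] asked whether optimality is structural, that is, independent of $f$. For duals and completions they obtained positive answers by means of majorization, and the completion problem was settled in [MRS2, FMP].

These results suppose that every coefficient arrives. For one or two erasures the best frames are the unit norm tight frames and the equiangular tight frames (ETFs), respectively [GKK, HP, SH]. For three erasures, ETFs with purely imaginary inner products play a special role [HS].

The situation is different when a positive proportion of the coefficients is lost. Haikin and Zamir [HZ] conjectured that ETFs are then asymptotically optimal. They also gave evidence that an ETF, when it exists, is exactly optimal; their test cases were the quadratic residue frames and the real Paley frames, both of redundancy about two. Their criterion was noise amplification. The question of ETF superiority is discussed for several criteria, including capacity, in [HGMZ], and bounds for the moments of order at most four were proved in [HZG2].

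Random subframes of ETFs have Wachter's MANOVA law as their limiting spectrum [HZG1, MMP, Ku]. But so do random subframes of many other tight frames [Fa, Ku]. The leading term therefore cannot decide whether equiangularity is an advantage, or which ETF should be used. In this paper we decide these questions at the next order. The main results, Theorems 4.5 and 4.7 and Corollary 4.6, give the following picture.

- The quadratic residue ETFs maximize the capacity among **all** complex frames of their size, up to an additive $o(1)$, for every noise level and erasure probability. Any frame of redundancy about two that does as well is close, after discarding $o(n)$ vectors and changing phases, to having purely imaginary inner products of equal modulus.
- Real ETFs of any fixed redundancy maximize the capacity among all real frames, up to $o(1)$, as long as an explicit parameter $s\in(0,1)$ is at most $s_C\approx0.575$.
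- At redundancy two this threshold is sharp. For $s>s_C$ a union of two nearly unbiased bases is optimal, and it beats every real ETF by a positive constant.
- The optimality and threshold statements also hold for the mean square error among tight frames, with threshold $s_M=(\sqrt3-1)/2$.

In particular, exact ETF superiority fails for these two criteria in infinitely many dimensions, even among real unit norm tight frames. At this order, and at redundancy two, the optimal frame is the same for both criteria over $\mathbb C$, but depends on the criterion over $\mathbb R$.

Several ingredients have known origins. The leading term of the capacity, written with a binary divergence, appears in [TVCS]. Closed walks were used for random subframes in [MMP, Ku], and constant terms given by sums over cycles are familiar from spin glasses [ALR]. What is new here is the constant term itself, its control for frames with no incoherence assumption, and its minimization.

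The paper is organized as follows. Section 2 fixes the notation. In Section 3 we describe the problem and reduce it to a matrix model. The main result on this model is Theorem 3.4, whose proof is given in the Appendix (Section 5). In Section 4 we solve the frame problem.

## 2 Preliminaries

### 2.1 General notations

We write $\mathbb I_n=\{1,\dots,n\}$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$. The principal submatrix of $A$ indexed by $T\subseteq\mathbb I_n$ is $A_T$. The symbol $o_2(1)$ denotes matrices whose Frobenius norms tend to zero. We use the Schur test: a nonnegative matrix with row sums at most $\alpha$ and column sums at most $\beta$ has norm at most $\sqrt{\alpha\beta}$.

### 2.2 Basic framework of finite frames

For $d<n$, let $\mathbf F(n,d)$ be the set of families $\mathcal F=\{f_i\}_{i\in\mathbb I_n}$ in $\mathbb C^d$ with $\sum_i\|f_i\|^2=n$. It contains all unit norm frames. We call $\mathcal F$ real if its vectors lie in $\mathbb R^d$. We write
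$$\gamma=d/n,\qquad S=\sum_i f_if_i^*,\qquad G=(f_i^*f_j)_{i,j}.$$
The eigenvalues of $G$ are those of $S$ together with $n-d$ zeros. The frame is tight if $S=\gamma^{-1}I$. It is an ETF if, in addition, it has unit norms and $|G_{ij}|$ is constant for $i\ne j$.

### 2.3 Convex potentials under random erasures

Fix $p\in(0,1)$, $q=1-p$ and $t>0$. Let $\delta_1,\dots,\delta_n$ be independent Bernoulli variables with mean $p$, and let $S_\delta=\sum_i\delta_if_if_i^*$. We consider the **capacity** and the **mean square error**
$$\mathcal C(\mathcal F)=\mathbb E\log\det(I+S_\delta/t),\qquad \mathcal M(\mathcal F)=\mathbb E\operatorname{tr}(t+S_\delta)^{-1}.$$
Suppose that the surviving coefficients of a standard complex Gaussian signal are observed with Gaussian noise of variance $t$. Then $\mathcal C$ is the mutual information and $t\mathcal M$ is the error of the best estimator. Both $-\mathcal C$ and $\mathcal M$ are expected convex potentials, and $\partial_t\mathcal C=\mathcal M-d/t$.

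## 3 Description and modeling of the main problem

### 3.1 The constant term

Let $\tau\in(0,\min\{p,\gamma\})$ be the solution of
$$t=\frac{(\gamma-\tau)(p-\tau)}{\gamma\tau(1-\tau)}.$$
It is unique, since the right side decreases from $\infty$ to $0$ on this interval. Put
$$\omega=\frac{p-\tau}{1-\tau},\qquad s=\frac{q(1-\gamma)}{p\gamma}\Big(\frac{\tau}{1-\tau}\Big)^2\in(0,1),\qquad \chi=-\frac{\partial_ts}{2s}>0 .$$
Then $t+\omega/\gamma=\omega/\tau$ and $1-\omega=q/(1-\tau)$. Define
$$\mathcal C_0=d\log\Big(1+\frac{\omega}{\gamma t}\Big)+n\Big(p\log\frac p\omega+q\log\frac q{1-\omega}\Big),\qquad \mathcal M_0=\frac{d\,\tau}{\omega}.$$
These are the values given by the MANOVA law, although we shall not use this fact. The expression for $\mathcal C_0$ is stationary in $\omega$, so $\partial_t\mathcal C_0=\mathcal M_0-d/t$.

Our problem is to minimize $\mathcal C_0-\mathcal C(\mathcal F)$ and $\mathcal M(\mathcal F)-\mathcal M_0$. **Throughout, $p$ and $t$ are fixed, $n\to\infty$, and $d/n$ converges to a point of $(0,1)$.** The parameters above are always computed with $\gamma=d/n$.

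The answer is expressed through the following functions on $(-1,1)$:
$$u(x)=\sum_{j\ge3}jx^j=\frac{x^3(3-2x)}{(1-x)^2},\qquad v(x)=\sum_{j\ge2}x^j=\frac{x^2}{1-x},$$
$$\Phi(x)=u(x)+v(x)=\frac{x^2(1+2x-2x^2)}{(1-x)^2},\qquad \Psi(x)=u(x)+v(-x).$$
For any of these functions we write $\hat\varphi(x)=\int_0^1\varphi(z^2x)\,dz/z$. Thus
$$2\hat\Phi(x)=\frac{x^3}{1-x}-x-\log(1-x),\qquad 2\hat\Psi(x)=\frac{x^3}{1-x}+x-\log(1+x).$$

### 3.2 A matrix model

Let $\theta_i=(\delta_i-p)/\sqrt{pq}$ and $\theta=\operatorname{diag}(\theta_i)$. The $\theta_i$ have mean zero and variance one, and their values are the endpoints of $J=[-\sqrt{p/q},\sqrt{q/p}\,]$.

**Definition 3.1.** A Hermitian matrix $A$ is **$L$-stable** if $\|A\|\le L$ and $\|(I+\Theta A)^{-1}\|\le L$ for every diagonal matrix $\Theta$ with entries in $J$. For such $A$ and $z\in[0,1]$, put
$$H(z)=zA(I+z\theta A)^{-1},\qquad w_i(z)=-\mathbb E\,\theta_iH_{ii}(z),\qquad W(z)=\sum_iw_i(z).$$
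The determinant of $I+\Theta A$ is positive by continuity, and differentiation in $z$ gives
$$X(A):=-\mathbb E\log\det(I+\theta A)=\int_0^1W(z)\,\frac{dz}z .\tag{1}$$

**Definition 3.2.** Given a Hermitian matrix $A$, let $B$ and $Y$ be the Hermitian matrices with zero diagonal and
$$B_{ij}=|A_{ij}|^2,\qquad Y_{ij}=A_{ij}^2\qquad(i\ne j).$$
Note that $\|Y\|\le\|B\|$ and $\operatorname{tr}Y^2=\operatorname{tr}B^2$. We put $\Lambda(A)=\sum_iA_{ii}^2+\operatorname{tr}B^2$ and, if $\|B\|<1$,
$$V(B,Y)=\operatorname{tr}u(B)+\operatorname{tr}v(Y).$$

**Proposition 3.3.** *Let $\mathcal F\in\mathbf F(n,d)$, let $a=\sqrt{s\gamma/(1-\gamma)}$, and let*
$$A=\frac{\sqrt{q/p}}{1-\tau}\Big(\omega G(t+\omega G)^{-1}-\tau I\Big).$$

1. *The matrix $A$ is $L$-stable, and $L$ stays bounded if $\|S\|$ does.*
2. *If $\psi(x)=x-\log(1+x)$, then*
$$\mathcal C_0-\mathcal C(\mathcal F)=\operatorname{tr}\psi\big(\tau(S-\gamma^{-1}I)\big)+X(A).\tag{2}$$
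3. *With $\varepsilon=\|S-\gamma^{-1}I\|_2$, we have $\|A-a(G-I)\|_2=O(\varepsilon)$ and*
$$\sum_i\Big(\sum_jB_{ij}-s\Big)^2=O\big(\varepsilon^2+\Lambda(A)\big).$$
4. *If $\mathcal F$ is tight, then $A=a(G-I)$ and $\mathcal M(\mathcal F)-\mathcal M_0=\chi\,W(1)$.*

*Proof.* Let $D$ be diagonal with entries in $[0,1]$, and put
$$N=I+\frac\tau\omega(D-\omega I),\qquad \Theta=\sqrt{p/q}\;\frac{1-\tau}{\omega}\,(D-\omega I)N^{-1}.$$
Direct multiplication gives
$$(t+DG)(t+\omega G)^{-1}=N(I+\Theta A).\tag{3}$$
As $D_{ii}$ increases from $0$ to $1$, $N_{ii}$ increases from $q/(1-\omega)$ to $p/\omega$, and $\Theta_{ii}$ runs through $J$. Also
$$t(t+DG)^{-1}=I-DG^{1/2}(t+G^{1/2}DG^{1/2})^{-1}G^{1/2}$$
has norm at most $1+\|S\|/t$. Since $0\le\omega G(t+\omega G)^{-1}\le I$, item 1 follows.

For $D=\operatorname{diag}(\delta_i)$ we have $\Theta=\theta$. Taking expected logarithms of determinants in (3),
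$$\mathcal C(\mathcal F)=\log\det(I+\omega S/t)+n\Big(p\log\frac p\omega+q\log\frac q{1-\omega}\Big)-X(A).$$
This is (2), because $t+\omega/\gamma=\omega/\tau$ and $\operatorname{tr}(S-\gamma^{-1}I)=0$.

The matrix $A$ is a bounded Lipschitz function of $G$, and this function agrees with $a(x-1)$ at $x=0$ and at $x=1/\gamma$. This gives the first estimate of item 3. It also shows that
$$(A+a)\big(A-a(\gamma^{-1}-1)\big)=A^2+a(2-\gamma^{-1})A-sI$$
has Frobenius norm $O(\varepsilon)$. Taking diagonal entries gives the second estimate.

If $\mathcal F$ is tight, then $A=a(G-I)$ and (2) reads $\mathcal C_0-\mathcal C=X(a(G-I))$. Only $a$ depends on $t$ here, and $\partial_ta/a=-\chi$. Differentiating in $t$ gives item 4. $\square$

The next theorem is proved in the Appendix.

**Theorem 3.4.**

1. *If $A$ is $L$-stable, then $w_i(z)\ge0$ for $z\in[0,1]$. Moreover, $W(z)\ge c\,\Lambda(A)$ for $z\in[\frac12,1]$, where $c>0$ depends only on $p$ and $L$.*

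2. *Let $A=A_n$ be $L$-stable $n\times n$ matrices such that*
$$\Lambda(A)\le L,\qquad \sum_i\Big(\sum_jB_{ij}-s\Big)^2\le L,$$
*where $s=s_n$ converges to a point of $(0,1)$. Then there are sets $T\subseteq\mathbb I_n$ with $|T|=n-o(n)$ such that the norm and the average row sum of $B_T$ are both $s+o(1)$, and*
$$\sum_{i\in T}w_i(z)=V(z^2B_T,z^2Y_T)+\rho(z)+z\cdot o(1)\tag{4}$$
*uniformly for $z\in[0,1]$, with $\rho(z)\ge0$.*

3. *If moreover $A$ has zero diagonal, its entries are $O(n^{-1/2})$, and all row sums of $B$ equal $s$, then we can take $T=\mathbb I_n$ and $\rho=0$.*

## 4 Solutions of the main problem

### 4.1 Incoherent tight frames and examples

**Theorem 4.1.** *Let $\mathcal F$ run through a sequence of unit norm tight frames with $\max_{i\ne j}|G_{ij}|=O(n^{-1/2})$. Let $B$ and $Y$ be associated with $A=a(G-I)$. Then*
$$\mathcal C_0-\mathcal C(\mathcal F)=\operatorname{tr}\hat u(B)+\operatorname{tr}\hat v(Y)+o(1),\qquad \mathcal M(\mathcal F)-\mathcal M_0=\chi\,V(B,Y)+o(1).$$

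*Proof.* Every row sum of $B$ is $a^2(\gamma^{-1}-1)=s$. Apply (1), Proposition 3.3, and items 2 and 3 of Theorem 3.4. $\square$

In these formulas $B$ and $Y$ may be changed by $o_2(1)$, since they have bounded Frobenius norms and spectral norms bounded away from $1$. Let $E$ denote the orthogonal projection onto the constant vectors.

**Example 4.2.**

(a) *Real ETFs.* For every ETF we have $B=sE+o_2(1)$, and in the real case $Y=B$. Real ETFs with $n=2d$ exist whenever $n-1$ is a prime power congruent to $1$ modulo $4$ [SH].

(b) *Quadratic residue ETFs.* Let $n\equiv3\pmod 4$ be prime and $d=(n-1)/2$. Let $f_j=d^{-1/2}(e^{2\pi ijr/n})_r$, where $r$ runs through the nonzero squares modulo $n$. By the evaluation of Gauss sums, the off-diagonal entries of $G$ are $(-1\pm i\sqrt n)/(2d)$. Hence $Y=-B+o_2(1)$. The same holds for every ETF with purely imaginary inner products.

(c) *Two nearly unbiased bases.* Let $U$ be a real orthogonal $d\times d$ matrix with $|U_{ij}|=(1+o(1))d^{-1/2}$ uniformly. Let $\mathcal F$ consist of the columns of $I$ and of $U$. Then $Y=B$, and up to $o_2(1)$ this matrix has rank two, with eigenvalues $s$ and $-s$.

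Such matrices $U$ exist as $d\to\infty$ through all integers. Craigen [Cr] proved that for every odd $k$ there is a Hadamard matrix of order $2^jk$ with $2^j=O(k^{2/3})$. Orders can be doubled, so rounding $d$ up to a multiple of a suitable power of two gives a Hadamard order $d+m$ with $0\le m=O(d^{2/5})$. Normalize this matrix to be orthogonal and split it into blocks $O_{\alpha\beta}$, with $O_{11}$ of size $d$. Then $\|O_{22}\|\le m/\sqrt d\to0$. As in [JM], put
$$U=O_{11}-O_{12}(I+O_{22})^{-1}O_{21}.$$
If $y=-(I+O_{22})^{-1}O_{21}x$, then $O(x,y)=(Ux,-y)$, so $U$ is orthogonal. The entries of $U-O_{11}$ are $O(m/d)=o(d^{-1/2})$.

Theorem 4.1 now gives the following values, up to $o(1)$.

| Frame | $\mathcal C_0-\mathcal C$ | $(\mathcal M-\mathcal M_0)/\chi$ |
|---|---|---|
| (a) real ETF | $\hat\Phi(s)$ | $\Phi(s)$ |
| (b) quadratic residue ETF | $\hat\Psi(s)$ | $\Psi(s)$ |
| (c) two bases | $\hat\Phi(s)+\hat\Phi(-s)$ | $\Phi(s)+\Phi(-s)$ |

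### 4.2 Minimizing the constant term

In the next two lemmas, $B$ is a nonzero real symmetric matrix with nonnegative entries and zero diagonal, and $\sigma=\|B\|<1$. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$. By the Perron–Frobenius theorem, $\lambda_1=\sigma$.

**Lemma 4.3.** *For $\varphi\in\{\Phi,\hat\Phi\}$ we have*
$$\operatorname{tr}\varphi(B)\ge\varphi(\sigma)+\min\{0,\varphi(-\sigma)\}.$$
*Moreover, $\Phi(-s)<0$ if and only if $s>s_M=(\sqrt3-1)/2$. Likewise, $\hat\Phi(-s)<0$ if and only if $s>s_C$, where $s_C\approx0.575$ is the root in $(0,1)$ of $s^3/(1+s)+\log(1+s)=s$.*

*Proof.* The function
$$R(y)=-\frac{\Phi(-y)}{y^3}=\frac{2y^2+2y-1}{y(1+y)^2}$$
increases on $(0,1]$ from $-\infty$ to $3/4$, because $R'(y)$ has the sign of $(1-y)(2y^2+4y+1)$. Hence $-\hat\Phi(-y)/y^3=\int_0^1z^5R(z^2y)\,dz$ is also increasing and is at most $1/8$. It tends to $-\infty$ at $0$ and is positive at $1$. The claims about signs follow.

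For $x\ge0$ we have $\Phi(x)\ge4x^3$ and $\hat\Phi(x)\ge\frac23x^3$. Thus, with $\alpha=\max\{0,-\varphi(-\sigma)/\sigma^3\}$, we get $\varphi(x)\ge\alpha x^3$ on all of $[-\sigma,\sigma]$. Since $\operatorname{tr}B^3\ge0$,
$$\sum_{j\ge2}\varphi(\lambda_j)\ge\alpha(\operatorname{tr}B^3-\sigma^3)\ge-\alpha\sigma^3.\qquad\square$$

**Lemma 4.4.** *If $Y$ is Hermitian and $|Y_{ij}|=B_{ij}$ for all $i,j$, then*
$$V(B,Y)\ge\Psi(\sigma)+\frac1{250}\sum_{j\ge2}\lambda_j^2 .$$

*Proof.* For $\mu>0$ put $k_\mu(x)=2\mu-\mu^2(1+x)$. For $|x|<1$ we have $k_\mu(x)\le1/(1+x)$, and $k_\mu(x)$ is increasing in $\mu\le1$ when $x\le0$. Since $\operatorname{tr}Y^2=\operatorname{tr}B^2$ and $\operatorname{tr}Y^3\ge-\operatorname{tr}B^3$,
$$\operatorname{tr}v(Y)\ge\operatorname{tr}Y^2k_\mu(-Y)\ge\operatorname{tr}B^2k_\mu(B).$$
Hence
$$V(B,Y)\ge\sum_j\big(u(\lambda_j)+\lambda_j^2k_\mu(\lambda_j)\big).\tag{5}$$

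For $0\le y\le\sigma$ let
$$\mu_y=\frac{\sigma^2+y^2}{\sigma^2+y^2+\sigma^3-y^3}\in[\tfrac12,1],$$
which is increasing in $y$. We claim that
$$\sigma^2k_{\mu_y}(\sigma)+y^2k_{\mu_y}(-y)+u(-y)\ge v(-\sigma)+y^2/250.\tag{6}$$

The first two terms of (6) add up to $F(y^2)$, where
$$F(x)=\frac{(\sigma^2+x)^2}{\sigma^2(1+\sigma)+x(1-y)},\qquad F(0)=v(-\sigma).$$
For $0\le x\le y^2$ we have $F'(x)=k_\mu(-y)$ with $1/\mu=1+(\sigma^3-xy)/(\sigma^2+x)\ge1$. This $\mu$ decreases when $\sigma$ increases. So $F(y^2)-F(0)$ is at least its value for $\sigma=1$. Therefore
$$F(y^2)-F(0)+u(-y)\ \ge\ \frac{y^2(3+y+2y^2)}{2(2+y^2-y^3)}-\frac{y^3(3+2y)}{(1+y)^2}\ =\ y^2\,\frac{8-(1+y)(5+y^2-4y^4)}{2(1+y)^2(2+y^2-y^3)}.$$
Now $5+y^2-4y^4\le6-3y^2\le\frac{27}4-3y$, and $(1+y)(\frac{27}4-3y)\le\frac{507}{64}$. So the last numerator is at least $5/64$, while the denominator is less than $18$. This proves (6).

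Since $\sigma^2k_\mu(\sigma)\le v(-\sigma)$ for every $\mu$, it follows from (6) that
$$u(-y)+y^2k_\mu(-y)\ge y^2/250\qquad\text{for }\mu_y\le\mu\le1.\tag{7}$$
For $x\ge0$ and $\frac12\le\mu\le1$, the inequality $u(x)\ge3x^3$ gives
$$u(x)+x^2k_\mu(x)\ge\tfrac34x^2.\tag{8}$$

Let $-y$ be the least eigenvalue of $B$, which is negative because $\operatorname{tr}B=0$. Take $\mu=\mu_y$ in (5). Apply (6) to the eigenvalues $\sigma$ and $-y$, (7) to the other negative eigenvalues, and (8) to the remaining ones. $\square$

### 4.3 Optimal frames

**Theorem 4.5.** *The following bounds hold, with error terms uniform in $\mathcal F$.*

1. *Every $\mathcal F\in\mathbf F(n,d)$ satisfies*
$$\mathcal C(\mathcal F)\le\mathcal C_0-\hat\Psi(s)+o(1).$$
*If $\mathcal F$ is tight, then also $\mathcal M(\mathcal F)\ge\mathcal M_0+\chi\Psi(s)-o(1)$.*

2. *Every real $\mathcal F\in\mathbf F(n,d)$ satisfies*
$$\mathcal C(\mathcal F)\le\mathcal C_0-\hat\Phi(s)-\min\{0,\hat\Phi(-s)\}+o(1).$$
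*If $\mathcal F$ is real and tight, then also*
$$\mathcal M(\mathcal F)\ge\mathcal M_0+\chi\big(\Phi(s)+\min\{0,\Phi(-s)\}\big)-o(1).$$

*Proof.* If a bound fails, it fails by a fixed amount along a sequence of frames. So it suffices to treat sequences for which $\mathcal C_0-\mathcal C(\mathcal F)$, respectively $\mathcal M(\mathcal F)-\mathcal M_0$, is bounded above.

Consider the capacity. Both terms in (2) are nonnegative, the second by (1) and item 1 of Theorem 3.4. Hence both are bounded. Since $\psi(x)\ge c\min\{x^2,|x|\}$ for an absolute constant $c>0$, the norm $\|S-\gamma^{-1}I\|_2$ is bounded. So $A$ is $L$-stable for a fixed $L$. By (1) and item 1 of Theorem 3.4, $\Lambda(A)$ is bounded.

By item 3 of Proposition 3.3, item 2 of Theorem 3.4 applies. Discarding $\rho$ and the terms $w_i\ge0$ with $i\notin T$, we obtain
$$X(A)\ge\int_0^1V(z^2B_T,z^2Y_T)\,\frac{dz}z-o(1),\qquad\|B_T\|=s+o(1).\tag{9}$$
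Applying Lemma 4.4 for each $z$ gives
$$X(A)\ge\hat\Psi(s)+\frac1{1000}\sum_{j\ge2}\lambda_j(B_T)^2-o(1).\tag{10}$$
If $\mathcal F$ is real, then $Y_T=B_T$. The integral in (9) is then $\operatorname{tr}\hat\Phi(B_T)$, and we apply Lemma 4.3.

For the mean square error of tight frames, $\|S\|=1/\gamma$ is bounded, and so is $W(1)=(\mathcal M-\mathcal M_0)/\chi$. Hence $\Lambda(A)$ is bounded. By (4), $W(1)\ge V(B_T,Y_T)-o(1)$, and we conclude with the same two lemmas. $\square$

Comparison with the table in Example 4.2 gives the optimal frames. In the next statement, "optimal" means optimal up to an additive $o(1)$ among frames of the same size. The competitors are all frames for $\mathcal C$, and all tight frames for $\mathcal M$.

**Corollary 4.6.**

1. *For all $p$ and $t$, the quadratic residue ETFs are optimal among complex frames, for both $\mathcal C$ and $\mathcal M$.*
2. *Real ETFs are optimal among real frames for $\mathcal C$ if $s\le s_C$, and for $\mathcal M$ if $s\le s_M$.*
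3. *Let $n=2d$. The frames of Example 4.2(c) are optimal among real frames for $\mathcal C$ if $s\ge s_C$, and for $\mathcal M$ if $s\ge s_M$. When the inequality is strict, they beat every real ETF by $|\hat\Phi(-s)|+o(1)$ and $\chi|\Phi(-s)|+o(1)$, respectively.* $\square$

We next describe the geometric structure of the complex optimizers.

**Theorem 4.7.** *Suppose that $d/n\to\frac12$ and $\mathcal C(\mathcal F)=\mathcal C_0-\hat\Psi(s)+o(1)$. Then $\|S-\gamma^{-1}I\|_2\to0$. Moreover, there are sets $T$ with $|T|=n-o(n)$ and unimodular scalars $\zeta_i$ such that*
$$\sum_{i,j\in T,\ i\ne j}\Big|\langle\zeta_if_i,\zeta_jf_j\rangle^2+\frac1n\Big|^2\to0 .$$

*Proof.* By (2) and (10), $\|S-\gamma^{-1}I\|_2\to0$ and $\sum_{j\ge2}\lambda_j(B_T)^2\to0$. The average row sum of $B_T$ is $s+o(1)$, so $B_T=sE+o_2(1)$, where $E$ now has size $|T|$. Thus $\operatorname{tr}Y_T^2=s^2+o(1)$, and (9) gives $\operatorname{tr}\hat v(Y_T)\le\hat v(-s)+o(1)$.

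The function $\hat v(x)/x^2$ is strictly increasing, and the eigenvalues of $Y_T$ are at least $-s-o(1)$. It follows that $Y_T=-s\,yy^*+o_2(1)$ for a unit vector $y$. Comparing moduli with $B_T$, the vector $(|y_i|)_i$ is within $o(1)$ of the constant unit vector.

Replacing $f_i$ by $\zeta_if_i$ multiplies $Y_{ij}$ by $\bar\zeta_i^2\zeta_j^2$. Choosing $\zeta_i^2$ to be the phase of $y_i$ gives $Y_T=-sE+o_2(1)$. Finally, $A=a(G-I)+o_2(1)$ by Proposition 3.3, and $a^2=s+o(1)$. $\square$

**Example 4.8.** Let $p=\gamma=\frac12$. Then $t=(1-\sqrt s)^2/(2\sqrt s)$. For large $d$, two real nearly unbiased bases have smaller mean square error than a real ETF once the signal to noise ratio $1/t$ exceeds approximately $7.8$. They have larger capacity once it exceeds approximately $26$. Between these values the two criteria select different frames.

Both $\mathcal C$ and $\mathcal M$ are binomial mixtures of averages over the subsets of a fixed size. So whenever the ETF loses, it also loses for some fixed number of erasures.

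**Remark 4.9.** Some questions are left open. We have not removed tightness from the bounds for $\mathcal M$. We do not treat the unregularized criterion of [HZ]. For redundancies other than two, we know that Theorem 4.5 is sharp only in the situation of item 2 of Corollary 4.6.

## 5 APPENDIX – Proof of Theorem 3.4

The proof has three steps. We first bound $\sum_i|w_i(z)|$ in a complex neighbourhood of $[0,1]$, which reduces (4) to a statement about Taylor coefficients. These coefficients are sums over graphs, which we estimate in the second step. In the third step we identify the graphs that contribute.

### Step 1: a priori estimates

In this step all constants depend only on $p$ and $L$. Since $0\in J$, stability and a Neumann series give a fixed convex open set $\Omega\supset[0,1]$ in $\mathbb C$ with the following property. For $z\in\Omega$ and every diagonal $\Theta$ with entries in $J$, the matrix $H=zA(I+z\Theta A)^{-1}$ exists and $\|H\|=O(1)$. It is Hermitian when $z\in[0,1]$.

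If $\Theta_{ll}$ is changed by $\zeta$ and remains in $J$, then $H$ becomes
$$H'=H-\kappa\,He_le_l^*H,\qquad \kappa=\frac{\zeta}{1+\zeta H_{ll}}.\tag{11}$$
Here $(1+\zeta H_{ll})^{-1}=1-\zeta H'_{ll}$ is bounded. Consequently $\kappa=\zeta+O(|H_{ll}|)$.

**Lemma 5.1.** *For $z\in\Omega$ we have $\mathbb E\sum_i|H_{ii}(z)|^2=O(\Lambda(A))$. For $z\in[\frac12,1]$ this expectation is at least $c\,\Lambda(A)$.*

*Proof.* For $r\in[0,1]$, let the entries $\Theta_{ii}$ be independent, equal to $\theta_i$ with probability $r$ and to $0$ otherwise. Put
$$Q_1=\sum_i|H_{ii}|^2,\qquad Q_2=\sum_{i\ne j}|H_{ij}|^4,\qquad m_k(r)=\mathbb E\,Q_k .$$
Let $\theta'$ be an independent copy of $\theta_1$. Then $m_k'(r)$ is the expected sum, over $l$, of the value of $Q_k$ when $\Theta_{ll}$ is reset to $\theta'$ minus its value when $\Theta_{ll}$ is reset to $0$.

Let $\kappa_l$ and $\kappa_l^0$ be the coefficients in (11) for these two changes, and let $\mathbb E'$ be expectation over $\theta'$. Since $\theta'$ has mean zero and variance one,
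$$\epsilon_l:=\mathbb E'\kappa_l-\kappa_l^0=O(|H_{ll}|),\qquad \mathbb E'|\kappa_l|^2-|\kappa_l^0|^2=1+O(|H_{ll}|).$$
The matrix $\beta=(|H_{ij}|^2)_{i,j}$ has bounded row and column sums, and $\|\beta\|_2^2=O(Q_1+Q_2)$.

Expanding $Q_1$ gives
$$m_1'=\mathbb E\Big[-2\operatorname{Re}\sum_{i,l}\overline{H_{ii}}\,H_{il}H_{li}\,\epsilon_l+\sum_{i,l}\big(1+O(|H_{ll}|)\big)|H_{il}H_{li}|^2\Big].$$
The first sum is $O(Q_1)$ by the Schur test. Hence $|m_1'|=O(m_1+m_2)$. If $z\in[0,1]$, then $|H_{il}H_{li}|^2=|H_{il}|^4$. Using $1+O(|H_{ll}|)\ge\frac12-O(|H_{ll}|^2)$ and $\sum_i|H_{il}|^4=O(1)$, we get
$$m_1'\ge\tfrac12m_2-O(m_1).\tag{12}$$

For $Q_2$ we use
$$|x-y|^4=|x|^4-4|x|^2\operatorname{Re}(\bar xy)+O(|x|^2|y|^2+|y|^4).$$
The linear terms add up to $-4\operatorname{Re}\sum_{i\ne j}|H_{ij}|^2\overline{H_{ij}}M_{ij}$, where $M=H\operatorname{diag}(\epsilon_l)H$. We have $\sum_{i,j}|M_{ij}|^4\le\|M\|^2\|M\|_2^2=O(Q_1)$. So the linear terms are $O(Q_1+Q_2)$ by Young's inequality. The remainders are bounded by a multiple of
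$$\sum_{i,j,l}\big(\beta_{ij}\beta_{il}\beta_{lj}+\beta_{il}^2\beta_{lj}^2\big)=O(\|\beta\|_2^2).$$
Thus $|m_2'|=O(m_1+m_2)$.

By Gronwall's inequality, $m_1+m_2$ stays within constant factors of its value at $r=0$, where $H=zA$. This proves the upper bound. If $z\in[\frac12,1]$, then $m_1+m_2\ge c'\Lambda(A)$ for all $r$. So (12) gives $m_1'\ge\frac12c'\Lambda(A)-O(m_1)$, and integration gives the lower bound. $\square$

Now take $\Theta=\theta$. Let $h_i$ be the value of $H_{ii}$ when $\theta_i$ is replaced by $0$. Then $h_i$ is independent of $\theta_i$, and $H_{ii}=h_i/(1+\theta_ih_i)$. Therefore
$$w_i(z)=\mathbb E\,\frac{\theta_i^2h_i^2}{1+\theta_ih_i}=\mathbb E\,\theta_i^2H_{ii}^2\,(1+\theta_ih_i).$$
The factor $1+\theta_ih_i$ is bounded above and below in modulus. For $z\in[0,1]$ it is a quotient of positive determinants. Lemma 5.1 now proves item 1 of the theorem, together with the bound
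$$\sum_i|w_i(z)|=O(\Lambda(A))\qquad(z\in\Omega).\tag{13}$$

### Step 2: sums over graphs

From now on we assume the hypotheses of item 2. Put
$$r_i=A_{ii}^2+\sum_jB_{ij}^2+\Big(\sum_jB_{ij}-s\Big)^2,\qquad\text{so that}\quad\sum_ir_i\le2L .$$
The number of disjoint intervals $(K,K^{10}]$ that fit between $\log n$ and $e^{\sqrt{\log n}}$ tends to infinity. So we can choose $K=K_n\to\infty$, with $K=n^{o(1)}$, such that
$$\sum_{i:\ K<nr_i\le K^{10}}r_i\to0.\tag{14}$$

Let $T=\{i:nr_i\le K\}$. Its complement has $O(n/K)$ elements. Every row of $B$ has sum at most $L^2$, and the rows indexed by $T$ have sum $s+o(1)$ uniformly. It follows that the norm and the average row sum of $B_T$ are $s+o(1)$. Under the hypotheses of item 3 we have $r_i=O(1/n)$, so $T=\mathbb I_n$ for large $n$.

Call a pair $\{i,j\}$, with $i\ne j$ and $i\in T$, **thin** if $j\notin T$ or $B_{ij}>K^2/n$. Let $B^\sharp$ be the symmetric matrix obtained from $B$ by keeping only the thin pairs. Then
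$$\|B^\sharp\|\to0.\tag{15}$$
Indeed, the thin entries in the rows indexed by $T$ are covered by three groups.

- The entries larger than $K^2/n$ have row sums at most $(n/K^2)r_i\le1/K$ and column sums at most $L^2$. The Schur test applies.
- The entries in columns with $K<nr_j\le K^{10}$ have Frobenius norm $o(1)$, by (14).
- The remaining entries are at most $K^2/n$ and lie in $O(n/K^{10})$ columns. Their squared Frobenius norm is $O(K^{-6})$.

Call a multigraph $\Gamma$ **admissible** if it is connected and all its degrees are even and at least $4$. Loops are allowed and count twice. A labeling is any map $\phi$ from the vertices to $\mathbb I_n$. Its weight is the product of $|A_{\phi(x)\phi(x)}|$ over the loops and of $B_{\phi(x)\phi(y)}^{1/2}$ over the other edges. Let $\Gamma_0$ be the graph consisting of two vertices joined by four edges.

**Lemma 5.2.** *Let $\Gamma$ be a fixed admissible graph.*

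1. *The total weight of all labelings is $O(1)$.*
2. *If $\Gamma\ne\Gamma_0$ and $x\neq y$ are adjacent, then the labelings for which $\{\phi(x),\phi(y)\}$ is thin have total weight $o(1)$.*

*Proof.* Colour the edges alternately with two colours along an Euler tour. If the number of edges is odd, then some vertex has degree at least $6$, and we start the tour there. In either case every vertex has degree at least $2$ in each colour.

By the Cauchy–Schwarz inequality, it suffices to bound the sum for each colour with squared weights, that is, with $B$ on the edges and $A_{ii}^2$ on the loops. This sum factors over the components of the colour class, and each component contains a cycle.

In a connected graph containing a cycle, choose a connected spanning subgraph with exactly one cycle. Bound the other edges by their largest entries, and sum out the leaves successively using the row sums of $B$. What remains is either $\sum_iA_{ii}^2$ or $\operatorname{tr}B^k\le\|B\|^{k-2}\|B\|_2^2$ with $k\ge2$. Both are bounded, which proves item 1.

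For item 2, choose an edge $e$ joining $x$ and $y$, and put $B^\sharp$ on it. Let $\Gamma'$ be the component of $e$ in its colour class.

Suppose that $\Gamma'$ is not a cycle. Then every component of $\Gamma'-e$ contains a cycle. Indeed, a tree component could only have $x$ and $y$ as leaves, and would then be a path that $e$ closes to a cycle. We bound the factor on $e$ by $\|B^\sharp\|$ and treat the rest as above.

If $\Gamma'$ is a cycle of length $k\ge3$, its sum is
$$\operatorname{tr}B^\sharp B^{k-1}\le\|B^\sharp\|\,\|B\|^{k-3}\|B\|_2^2 .$$
In both cases (15) gives the result.

It remains to deal with the possibility that $\Gamma'$ is a cycle of length $2$. This cannot happen if $x$ and $y$ are joined by only one edge. If they are joined by at least three edges and it happens, we replace $e$ by a parallel edge of the other colour. The component of that edge is not a cycle of length $2$, because $\Gamma\ne\Gamma_0$.

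Suppose finally that exactly two edges join $x$ and $y$. If their removal leaves $\Gamma$ connected, we can choose an Euler tour in which they are consecutive, and we do not start the tour between them. They then receive different colours.

If their removal disconnects $\Gamma$, the weight in question is $\xi^*B^\sharp\eta$. Here $\xi_i$ is the total weight of the side of $x$ with $\phi(x)=i$, and $\eta$ is defined in the same way for $y$. Now $\|\xi\|^2$ is the total weight of two copies of the side of $x$ glued at $x$. That graph is admissible, so $\|\xi\|=O(1)$ by item 1. The same holds for $\eta$, and (15) finishes the proof. $\square$

### Step 3: closed walks

Near $z=0$,
$$\sum_{i\in T}w_i(z)=\sum_{m\ge1}(-z)^m\sum_{i_1\in T}\ \sum_{i_2,\dots,i_m}\mathbb E[\theta_{i_1}\cdots\theta_{i_m}]\;A_{i_1i_2}\cdots A_{i_mi_1}.\tag{16}$$
Fix $m$, and group the closed walks $(i_1,\dots,i_m)$ according to which indices coincide. The expectation vanishes unless every index occurs at least twice. Each of the finitely many remaining patterns defines an admissible graph $\Gamma$ with $m$ edges and $k\le m/2$ vertices. Its walks correspond to the injective labelings that send the initial vertex into $T$.

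The graph $\Gamma_0$ comes only from the walks $(i,j,i,j)$. These contribute
$$z^4\Big(\operatorname{tr}Y_T^2+\sum_{i\in T,\ j\notin T}B_{ij}^2\Big).\tag{17}$$

Let $\Gamma\ne\Gamma_0$. A walk that leaves $T$ uses a thin pair. By Lemma 5.2 we may therefore assume, at a cost $o(1)$, that all labels lie in $T$ and that no edge is thin. Every factor, including those on loops, is then at most $K/\sqrt n$ in modulus. The total is $O(n^k(K/\sqrt n)^m)$, which tends to zero unless $m=2k$. So only $4$-regular graphs remain. For them the expectation in (16) equals $1$ and $(-z)^m=z^{2k}$.

Suppose that two distinct vertices $x,y$ are joined by exactly one edge. By Lemma 5.2 we may drop the requirement that this edge is not thin. Fix the labels of the other vertices. The sum over $\phi(x)=i$ and $\phi(y)=j$ has the form $\sum_{i\ne j}\xi_iA_{ij}\eta_j$, where $\xi$ and $\eta$ absorb the other factors and restrictions. The off-diagonal part of $A$ has norm at most $2L$, so this sum is $O(n(K/\sqrt n)^{2k-1})$. Summing over the other $k-2$ labels gives $O(K^{2k-1}n^{-1/2})=o(1)$.

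Apart from $\Gamma_0$, a connected $4$-regular graph with no such edge is of one of two types. It is either a doubled cycle on $k\ge3$ vertices, or a doubled path on $k\ge1$ vertices with a loop at each end. For these graphs we may sum over all labelings in $T$. Indeed, those with a thin edge contribute $o(1)$ by Lemma 5.2, and the other non-injective ones contribute $O(K^{2k}/n)$.

*Doubled cycles.* At each vertex, the walk either passes through on both visits or turns back on both visits. It can turn back at no more than one vertex, since it covers the whole cycle.

If it never turns back, it winds twice around the cycle. These walks contribute $\operatorname{tr}Y_T^k$.

Otherwise it is one of the $2k$ cyclic shifts of
$$(i_1,i_2,\dots,i_k,i_1,i_k,\dots,i_2).$$
Each such walk arises from exactly two tuples $(i_1,\dots,i_k)$, and uses every edge of the cycle once in each direction. These walks contribute $k\operatorname{tr}B_T^k$.

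*Doubled paths.* For $k\ge2$ the walk is one of the $2k$ cyclic shifts of
$$(i_1,i_1,i_2,\dots,i_k,i_k,\dots,i_2),$$
and again it arises from two tuples. With $g=(A_{ii})_{i\in T}$, the contribution is $k\,g^*B_T^{k-1}g$. This formula also holds for $k=1$.

Put
$$\rho(z)=z^2g^*(I-z^2B_T)^{-2}g+z^4\sum_{i\in T,\ j\notin T}B_{ij}^2 .$$
This function is nonnegative on $[0,1]$, and it vanishes under the hypotheses of item 3. Adding the contributions above to (17), we have shown that every Taylor coefficient at $0$ of
$$\Delta_n(z)=\sum_{i\in T}w_i(z)-V(z^2B_T,z^2Y_T)-\rho(z)$$
tends to zero.

The norms $\|Y_T\|\le\|B_T\|=s+o(1)$ are bounded away from $1$. The Frobenius norms of $B_T$ and $Y_T$ are bounded, and so is $\|g\|$. Together with (13), this shows that the $\Delta_n$ are analytic and uniformly bounded on a fixed convex neighbourhood of $[0,1]$. By Montel's theorem and the identity theorem, $\Delta_n\to0$ uniformly on its compact subsets. Since $\Delta_n(0)=0$, the same holds for $\Delta_n(z)/z$. This proves (4) and completes the proof of Theorem 3.4. $\square$
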